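\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[On regrading matrix algebras by finite groups]{On regrading matrix algebras by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A grading can be regraded by a finite group if its homogeneous components can be relabelled by distinct elements of a finite group so that the result is again a grading. Gordienko and Schnabel asked for which $n$ this is possible for all elementary gradings on the full matrix algebra $M_n(F)$. The answer was known to be positive for $n\leqslant 3$ and, by a result of Gordienko and Pekarsky, negative for $n\geqslant 14$. We solve the problem completely. Over any field $F$, if $n\leqslant 5$, then every group grading on $M_n(F)$, elementary or not, can be regraded by a finite group. If $n\geqslant 6$, then $M_n(F)$ has an elementary grading by the Baumslag--Solitar group $BS(2,4)$ that cannot be regraded even by a finite semigroup. The main step is to show that an elementary grading defined by a tuple with at most five distinct entries has a residually finite universal group.
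\end{abstract}

\maketitle

\section{Introduction}

Many properties of a graded algebra, such as its lattice of graded ideals, depend only on the homogeneous components and not on their labels. One is then free to look for the most convenient group of labels.

Recall that a \textit{grading} on an algebra $A$ over a field $F$ by a (semi)group $G$ is a vector space decomposition $\Gamma\colon A=\bigoplus_{g\in G}A^{(g)}$ with $A^{(g)}A^{(h)}\subseteq A^{(gh)}$ for all $g,h\in G$. Its \textit{support} is the set of all $g$ with $A^{(g)}\ne 0$.

\begin{definition}[\cite{GS}]
Gradings $A=\bigoplus_{g\in G}A^{(g)}$ and $B=\bigoplus_{h\in H}B^{(h)}$ are \textit{weakly equivalent} if some algebra isomorphism $A\to B$ maps every nonzero $A^{(g)}$ onto one of the $B^{(h)}$. In this case the first grading \textit{can be regraded} by $H$.
\end{definition}

(In \cite{EK,GP} this relation is called equivalence.) Pulling the second grading back to $A$, we obtain a \textit{realization} of the first one as an $H$-grading, that is, an $H$-grading with the same nonzero components. Finite groups $H$ are of particular interest, because a grading by a finite group is the same thing as an action of the Hopf algebra $(FH)^*$.

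A grading with finite support by a residually finite group can always be regraded by a finite group: pass to a finite quotient in which the elements of the support stay distinct (see \cite[Proposition~1.2]{DNRV}). For arbitrary groups this fails, as M.\,V.~Clase, E.~Jespers, and \'A.~del R\'\i o \cite{CJR} showed in 1996. A.\,S.~Gordienko and O.~Schnabel \cite{GS} discovered that it fails even for the following gradings on full matrix algebras.

\begin{definition}
Let $g_1,\dots,g_n$ be elements of a group $G$. The \textit{elementary grading} on $M_n(F)$ defined by $(g_1,\dots,g_n)$ is the $G$-grading in which the matrix unit $e_{ij}$ has degree $g_ig_j^{-1}$.
\end{definition}

They posed the following problem.

\begin{problem}[\cite{GS}]\label{ProblemOmega}
Find the set $\Omega$ of those $n\in\mathbb N$ for which all elementary gradings on $M_n(F)$ can be regraded by finite groups.
\end{problem}

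The main theorem of \cite{GS} states that $\Omega=\{1,\dots,n_0\}$ where $3\leqslant n_0\leqslant 348$. In 2025 A.\,S.~Gordienko and A.\,I.~Pekarsky \cite{GP} reduced the upper bound to $n_0\leqslant 13$, which is the best bound known to us. (Their gradings have the further property that the dual Hopf algebra action is trivial. We do not study this property here.) We improve both bounds and show that $n_0=5$. Moreover, the answer does not change if all group gradings are allowed.

\begin{theorem}\label{TheoremMain}
Let $F$ be a field.
\begin{enumerate}
\item If $n\leqslant 5$, then every group grading on $M_n(F)$ can be regraded by a finite group.
\item If $n\geqslant 6$, then $M_n(F)$ has an elementary grading by the group $BS(2,4)=\langle a,t\mid ta^2t^{-1}=a^4\rangle$ that cannot be regraded by any finite (semi)group.
\end{enumerate}
In particular, $\Omega=\{1,2,3,4,5\}$.
\end{theorem}

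The proof of the second part is short. It rests on the observation that in a finite group an element conjugate to its square has odd order. Arguments of this kind go back to G.~Higman \cite{Higman} and G.~Baumslag \cite{Baumslag69}, and it is well known that $BS(2,4)$ is not residually finite \cite{Meskin}. The point is that six elements suffice to detect this. An analogous extremal problem, on the smallest partial Latin square that embeds in a group but in no finite group, was solved by H.~Dietrich and I.\,M.~Wanless \cite{DW} using the group of \cite{Baumslag69}.

Most of the paper is devoted to the first part. Recall that the \textit{universal group} of a group grading $\Gamma$, introduced by J.~Patera and H.~Zassenhaus \cite{PZ}, is a group $G_\Gamma$ realizing $\Gamma$ such that each realization of $\Gamma$ by a group $H$ is induced by a unique homomorphism $G_\Gamma\to H$. Every finitely presented group is the universal group of an elementary grading \cite[Section~4]{GS}. For short tuples we prove the following.

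\begin{theorem}\label{TheoremRF}
If the tuple $(g_1,\dots,g_n)$ has at most five distinct entries, then the universal group of the corresponding elementary grading on $M_n(F)$ is residually finite.
\end{theorem}

In Section~\ref{SectionPrelim} we collect sufficient conditions for residual finiteness. In Section~\ref{SectionConfig} we present the universal group in terms of the coincidences among the elements $g_ig_j^{-1}$, sort these coincidences into three types, and treat tuples with at most four distinct entries. Theorem~\ref{TheoremRF} is proved in Section~\ref{SectionFive}, by a case analysis that needs no machine computation. In Section~\ref{SectionRegrading} we construct the grading for $n\geqslant 6$ (Theorem~\ref{TheoremSix}) and deal with non-elementary gradings (Theorem~\ref{TheoremAll}), which completes the proof of Theorem~\ref{TheoremMain}.

\section{Preliminaries}\label{SectionPrelim}

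We write $[x,y]=xyx^{-1}y^{-1}$ and $\mathbb Z_m=\mathbb Z/m\mathbb Z$. An \textit{involution} is any element whose square is $1$. Relators are always considered up to conjugation and inversion.

\subsection{Residually finite groups}

A subgroup $H$ of a group $G$ is \textit{separable} if every finite subset of $G\setminus H$ is disjoint from $HN$ for some normal subgroup $N$ of finite index. The group $G$ is \textit{residually finite} if $\{1\}$ is separable. A group has a property \textit{virtually} if some subgroup of finite index has it. In particular, finite groups are virtually free. We use the following standard facts.

\begin{enumerate}
\item[(R1)] Free groups and virtually residually finite groups are residually finite. So are subgroups and free products of residually finite groups \cite{Gruenberg}.
\item[(R2)] Virtually polycyclic groups \cite[Chapter~1]{Segal} and finitely generated metabelian groups \cite{PHall} are residually finite.
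\item[(R3)] Finitely generated linear groups are residually finite \cite{Malcev}. This applies to Coxeter groups of finite rank. It also applies to the two groups $\langle a,b\mid (aba^{-1}b^{\pm1})^2\rangle$, which are discrete groups of isometries of the hyperbolic plane (the orbifold groups of the Klein bottle and the torus with one cone point of order $2$).
\item[(R4)] Amalgamated products of two finite groups, HNN extensions of finite groups, and free products of two cyclic groups are virtually free \cite[II.2.6]{Serre}. In a finitely generated virtually free or virtually abelian group, all finitely generated subgroups are separable (see \cite{MHall} for free groups).
\item[(R5)] If $C$ is a cyclic normal subgroup of $G$ and $G/C$ is virtually free, then $G$ is residually finite. Indeed, extensions with free quotient split and $C$ has finitely many automorphisms, so $G$ is virtually the direct product of $C$ and a free group.
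\end{enumerate}

For $k,\ell,m\geqslant 0$ put $\Delta(k,\ell,m)=\langle x,y\mid x^k,y^\ell,(xy)^m\rangle$. This group does not depend on the order of the parameters, and it is a free product of two cyclic groups if one of them is $0$. For $1\leqslant \ell,m\leqslant 4$ the group $\Delta(2,\ell,m)$ is finite, except for the plane crystallographic group $\Delta(2,4,4)$, which is virtually abelian \cite{CM}.

\begin{lemma}\label{LemmaTwoGen}
Let $G$ be a group generated by $a$ and $b$.
\begin{enumerate}
\item If $ba^r$ and $ba^s$ are involutions, then $ba^{r-s}b^{-1}=a^{s-r}$. Hence $\langle a^{r-s}\rangle$ is normal in $G$.
\item If $bab^{-1}$ or $b^{-1}ab$ belongs to $\langle a\rangle$, then $G$ is metabelian.
\item If $bab^{-1}=a^{\pm1}$ or $a^2=b^2$, then $G$ is virtually abelian.
\item If two of $a,b,ab,ab^{-1}$, or two of $b,ba^{-1},ba^{-2}$, are involutions, then $G$ is virtually abelian.
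\item If $b^2=[b,a]^2=1$ and $b$ commutes with $a^4$, then $G$ is virtually abelian.
\item If $G=\langle a,b\mid b^2,[b,a]^2\rangle$, then $G$ is virtually free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $ba^{r-s}b^{-1}=(ba^rb)(ba^sb)^{-1}=a^{-r}a^s$.

(2) The subgroups $b^i\langle a\rangle b^{-i}$ form a chain. Their union is an abelian normal subgroup with cyclic quotient.

(3) In the first case $\langle a,b^2\rangle$ is abelian and has index at most $2$. In the second case $a(ab^{-1})a^{-1}=(ab^{-1})^{-1}$, and the first case applies.

(4) A group generated by two involutions is virtually cyclic. For the first list this leaves only the pair $ab,ab^{-1}$. Then $ba$ and $ba^{-1}$ are involutions too, so by (1) conjugation by $a$ inverts $b^2$ and conjugation by $b$ inverts $a^2$. Thus $\langle a^2,b^2\rangle$ is an abelian normal subgroup of index at most $4$. The second list reduces to the first one for the generators $ba^{-1}$ and $a$.

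(5) The normal closure $N$ of $b$ is generated by the involutions $b_i=a^iba^{-i}$, $i\in\mathbb Z_4$, and $b_i$ commutes with $b_{i+1}$. Hence $N$ is a quotient of $\langle b_0,b_2\rangle\times\langle b_1,b_3\rangle$, which is virtually abelian. The element $a^4$ is central and $N\langle a^4\rangle$ has finite index.

(6) This is the HNN extension of $\langle b\rangle\times\langle b'\rangle\cong\mathbb Z_2\times\mathbb Z_2$ with $aba^{-1}=b'$.
\end{proof}

\begin{lemma}\label{LemmaModular}
Let $M=\langle s,a\mid s^2,a^3\rangle$. Let $w$ be either a word with at most three letters $s^{\pm1}$ or the square of a word with at most two letters $s^{\pm1}$. If $w\ne1$ in $M$, then the quotient of $M$ by the normal closure of $w$ is finite.
\end{lemma}

\begin{proof}
Up to conjugation and the automorphism $s\mapsto s$, $a\mapsto a^{-1}$, the element $w$ is one of
$$s,\quad a,\quad [s,a],\quad sasasa^{-1}=(sa)^3a,\quad (sa)^k\ (1\leqslant k\leqslant4),\quad [s,a]^2.$$
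The first four give abelian, hence finite, quotients (the fourth quotient is generated by $sa$). The element $(sa)^k$ gives $\Delta(2,3,k)$. Modulo $[s,a]^2$ the three involutions $a^isa^{-i}$ commute pairwise and generate a normal subgroup of index at most $3$.
\end{proof}

\subsection{Amalgamated products and HNN extensions}

The next lemma is an instance of the method of G.~Baumslag \cite{Baumslag63}.

\begin{lemma}\label{LemmaAmalgam}
Let $G=K*_HL$ where $K$ is residually finite and $H$ is cyclic, separable in $K$, and of index at most $2$ in $L$. Then $G$ is residually finite.
\end{lemma}

\begin{proof}
Let $N$ be a normal subgroup of finite index in $K$. Then $N_0=H\cap N$ is characteristic in $H$, hence normal in $L$. So $G$ maps onto the virtually free group $G_N=(K/N)*_{H/N_0}(L/N_0)$. Let $1\ne g\in G$. If $g\in H$, choose $N$ with $g\notin N$. Otherwise $g$ is an alternating product of elements of $K\setminus H$ and $L\setminus H$. Choose $N$ so that the factors from $K\setminus H$ lie outside $HN$. Then the product remains reduced in $G_N$. In both cases $g$ has a nontrivial image in the residually finite group $G_N$.
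\end{proof}

\begin{lemma}\label{LemmaSplit}
Let $C$ be a subgroup of a group $G$ and let $b\in G\setminus C$. Let $\tilde G$ be obtained from $C*\langle\beta\rangle$, $\langle\beta\rangle\cong\mathbb Z$, by imposing all relations $\beta x\beta^{\varepsilon}y=1$ such that $x,y\in C$, $\varepsilon=\pm1$, and $bxb^{\varepsilon}y=1$ in $G$. If there are no such relations with $\varepsilon=1$, then $\tilde G$ is an HNN extension of $C$ with the stable letter $\beta$. Otherwise $\tilde G\cong C*_HL$ where $H$ has index $2$ in $L$.
\end{lemma}

\begin{proof}
In the first case the relations say precisely that $\beta$ conjugates $C\cap b^{-1}Cb$ in the same way as $b$ does.

Now let $bx_0by_0=1$ and put $u=bx_0$. Then $c_0:=u^2=y_0^{-1}x_0\in C$. Hence $H=C\cap uCu^{-1}$ contains $u^2$ and is normalized by $u$, so $H$ has index $2$ in $L=\langle H,u\rangle$. Replace the generator $\beta$ with $\gamma=\beta x_0$. One of the relations becomes $\gamma^2=c_0$. Modulo this relation, the others become the relations $\gamma x\gamma^{-1}=y$ for all $x,y\in C$ with $uxu^{-1}=y$, that is, for all $x\in H$. This is a presentation of $C*_HL$.
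\end{proof}

\begin{lemma}\label{LemmaQuadratic}
Let $G=\langle a,b\mid R\rangle$. Suppose that every relator in $R$ is of one of the forms $a^i$, $ba^i$, $ba^iba^j$ with $i,j\in\mathbb Z$, or of the form $ba^ib^{-1}a^j$ with $|i|,|j|\leqslant2$. Then $G$ is residually finite.
\end{lemma}

\begin{proof}
Let $C=\langle a\rangle\subseteq G$. We may assume that $b\notin C$. All relators from $R$ hold in the group $\tilde G$ of Lemma~\ref{LemmaSplit}, so $G\cong\tilde G$. If this is an amalgamated product, apply Lemma~\ref{LemmaAmalgam}. If it is an HNN extension and $C$ is finite, apply (R4). Suppose it is an HNN extension and $C$ is infinite. If all words in $R$ are trivial, then $G$ is free. Otherwise $R$ contains a word $ba^ib^{-1}a^j$ with $1\leqslant|i|,|j|\leqslant2$, so both associated subgroups have index at most $2$ in $C$. Thus $G=\langle a,b\mid ba^kb^{-1}=a^\ell\rangle$ with $1\leqslant|k|,|\ell|\leqslant2$. If $|k|=1$ or $|\ell|=1$, this group is metabelian. Otherwise $\langle a^2\rangle$ is normal with quotient $\mathbb Z_2*\mathbb Z$, and (R5) applies.
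\end{proof}

\section{Group-theoretical description of elementary gradings}\label{SectionConfig}

Let $X$ be a finite nonempty subset of a group $G$. We call its elements \textit{points}. A \textit{relation} of $X$ is a quadruple $(x,y,z,w)\in X^4$ such that
\begin{equation}\label{EqRelation}
xy^{-1}zw^{-1}=1.
\end{equation}
Fix $x_0\in X$. Let $U(X)$ be the group with the generators $\bar x$, $x\in X$, and the relators $\bar x_0$ and $\bar x\bar y^{-1}\bar z\bar w^{-1}$ for all relations $(x,y,z,w)$ of $X$. There is a homomorphism $\theta\colon U(X)\to G$ with $\theta(\bar x)=xx_0^{-1}$. The pair $(U(X),\theta)$ does not depend on $x_0$: the map $\bar x\mapsto\bar x\bar x_0^{-1}$ identifies it with the pair constructed from any other base point.

\begin{definition}
The pair $(G,X)$ is a \textit{universal configuration} if $\theta$ is an isomorphism.
\end{definition}

\begin{lemma}\label{LemmaUniversal}
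Let $\Gamma$ be the elementary grading defined by $(g_1,\dots,g_n)$ and let $X=\{g_1,\dots,g_n\}$. Then $G_\Gamma\cong U(X)$, and $(U(X),\{\bar x\mid x\in X\})$ is a universal configuration.
\end{lemma}

\begin{proof}
Using $\theta$, we see that $\bar x\bar y^{-1}=\bar w\bar z^{-1}$ if and only if $xy^{-1}=wz^{-1}$. So $x\mapsto\bar x$ is injective, and its image has the same relations as $X$. This proves the second assertion and shows that $(\bar g_1,\dots,\bar g_n)$ defines a realization of $\Gamma$. Take $x_0=g_1$. In any realization of $\Gamma$ by a group $H$, put $h_i=\deg e_{i1}$. Then $h_1=1$, $\deg e_{ij}=h_ih_j^{-1}$, and $g_ig_j^{-1}=g_kg_\ell^{-1}$ implies $h_ih_j^{-1}=h_kh_\ell^{-1}$. Hence $\bar g_i\mapsto h_i$ defines the required unique homomorphism $U(X)\to H$.
\end{proof}

If $(G,X)$ is a universal configuration, then so is every \textit{translate} $(G,Xg)$, $g\in G$. We can therefore move any chosen point to $1$. When $1\in X$, the group $G$ is presented by the generators $X\setminus\{1\}$ and all the equalities~\eqref{EqRelation}. In this case $(G,X^{-1})$ is a universal configuration as well, since $x^{-1}yz^{-1}w=1$ is equivalent to $yz^{-1}wx^{-1}=1$.

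We identify the relations $(x,y,z,w)$, $(z,w,x,y)$, $(w,z,y,x)$, and $(y,x,w,z)$, since they give the same relator. Thus any entry can be moved to any position. If two cyclically adjacent entries are equal, then so are the other two, and the relator is trivial. We discard such relations. The remaining ones are of three types.

\begin{enumerate}
\item Two points $x,y$ occur, and $(xy^{-1})^2=1$. We call this relation a \textit{link} and say that $x$ and $y$ are \textit{linked}.
\item Three points $x,y,z$ occur, and $xy^{-1}zy^{-1}=1$. We call the set $\{x,y,z\}$ a \textit{progression} with the \textit{midpoint} $y$ and the \textit{ends} $x,z$.
\item Four points occur. We call the relation $(x,y,z,w)$ a \textit{parallelogram}, with the pairs of \textit{opposite vertices} $\{x,z\}$ and $\{y,w\}$.
\end{enumerate}

\begin{remark}\label{RemarkProgression}
A progression can be translated to $T=\{1,a,a^2\}$ or to $\{a^{-1},1,a\}$, where $a^2\ne1$. Apart from the defining one, the only possible relations of $T$ are $a^4=1$, when the ends are linked, and $a^3=1$, when each of the three points is both a midpoint and an end. So in terms of $a$ the relations of $T$ amount to one relator $a^m$, $m\in\{0,3,4\}$.

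Let $b\notin T$ be a further point and consider a relation of $T\cup\{b\}$ that involves $b$ and is not a link. If $b$ occurs in it once, then $b\in\langle a\rangle$. Otherwise it reads $ba^{-i}ba^{-j}=1$, i.e. $(ba^{-i})^2=a^{j-i}$, with $0\leqslant i<j\leqslant2$. Hence \textit{either $\langle a,b\rangle$ is cyclic or $b^2=a^2$}.
\end{remark}

A parallelogram can be translated to $(a,1,b,ab)$, and any prescribed vertex can be made the vertex $ab$.

\begin{lemma}\label{LemmaParallelogram}
Let $Y=\{1,a,b,ab\}$ be a set of four points that contains no progression. Suppose that $\langle a,b\rangle$ is not virtually abelian. Then the relations of $Y$, written as words in $a$ and $b$, give at most one nontrivial relator. It is of the form $v^2$, $v\in\{a,b,ab,ab^{-1}\}$.
\end{lemma}

\begin{proof}
Each of the six possible links gives a relator of this form. A parallelogram says that $ab=xy^{-1}z$ for a permutation $(x,y,z)$ of $(a,1,b)$. For the nontrivial permutations the right-hand side is one of
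\begin{equation}\label{EqFive}
ab^{-1},\quad a^{-1}b,\quad ba,\quad b^{-1}a,\quad ba^{-1}.
\end{equation}
The first two give the relators $b^2$ and $a^2$. The last three are excluded by Lemma~\ref{LemmaTwoGen}(3). Two different relators $v^2$ are excluded by Lemma~\ref{LemmaTwoGen}(4).
\end{proof}

\begin{lemma}\label{LemmaFour}
Let $(G,X)$ be a universal configuration. Suppose that all relations of $X$ are links, or that $|X|\leqslant4$. Then $G$ is residually finite, and $\langle xy^{-1}\rangle$ is separable in $G$ for all distinct $x,y\in X$.
\end{lemma}

\begin{proof}
First let all relations be links, and let $1\in X$. Inverting all generators $x\in X$ defines an automorphism of $G$. Form the corresponding semidirect product $W=G\rtimes\langle s\rangle$, $\langle s\rangle\cong\mathbb Z_2$, and put $s_x=xs$. Then $s_xs_y=xy^{-1}$, and $W$ is the Coxeter group with the relators $s_x^2$, $x\in X$, and $(s_xs_y)^2$ for linked $x,y$. It is residually finite by (R3). Killing all generators other than $s_x,s_y$ retracts $W$ onto $\langle s_x,s_y\rangle$. So $\langle xy^{-1}\rangle$ is a retract of a subgroup of index $2$ in $W$. A retract of a residually finite group is separable, being the fixed set of a map that is continuous in the (Hausdorff) profinite topology. Hence $\langle xy^{-1}\rangle$ is separable in $W$ and in $G$.

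In the other cases we show that $G$ is virtually abelian or a free product of two cyclic groups, which suffices by (R4). If $X$ has a parallelogram and no progression, this follows from Lemma~\ref{LemmaParallelogram}, since $v$ belongs to a basis of the free group on $a,b$. If $X$ is a progression, then $G$ is cyclic. Finally, let $X=\{1,a,a^2,b\}$ and suppose that $G$ is not virtually abelian. By Remark~\ref{RemarkProgression} and Lemma~\ref{LemmaTwoGen}(3), all relations involving $b$ are links $(ba^{-i})^2=1$. By Lemma~\ref{LemmaTwoGen}(4), there is at most one of them. Thus $G$ is $\mathbb Z_m*\mathbb Z$ or $\mathbb Z_m*\mathbb Z_2$.
\end{proof}

\begin{definition}
A point $d\in X$ is \textit{pendant} if it is neither a vertex of a parallelogram nor an end of a progression, i.e. if no relation contains $d$ exactly once. For such a point we denote by $S(d)$ the set of all points that are linked to $d$ or are ends of progressions with the midpoint $d$.
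\end{definition}

\begin{lemma}\label{LemmaPendant}
Let $(G,X)$ be a universal configuration with $|X|=5$, let $d\in X$ be pendant, and put $Y=X\setminus\{d\}$, $S=S(d)$. Then $G$ is residually finite in each of the following cases:
\begin{enumerate}
\item $|S|\leqslant2$;
\item $K=\langle YY^{-1}\rangle$ is virtually abelian, and $H=\langle SS^{-1}\rangle$ is cyclic or equal to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations involving $d$ are $dy^{-1}d=\sigma(y)$, $y\in S$, where $\sigma$ is a permutation of $S$ with $\sigma^2=\mathrm{id}$. If $S=\varnothing$, then $G\cong U(Y)*\mathbb Z$, and if $|S|=1$, then $G\cong U(Y)*\mathbb Z_2$. These groups are residually finite by Lemma~\ref{LemmaFour} and (R1). So let $|S|\geqslant2$ and $1\in S$.

(1) If $S=\{1,h\}$, the relations involving $d$ are either $d^2=h$ or $d^2=(dh^{-1})^2=1$. Hence $G\cong U(Y)*_{\langle h\rangle}L$, where $L$ is cyclic or dihedral and contains $\langle h\rangle$ with index $2$. Apply Lemmas~\ref{LemmaFour} and~\ref{LemmaAmalgam}.

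(2) We have $d^2=\sigma(1)\in H$ and $dy^{-1}d^{-1}=\sigma(y)\sigma(1)^{-1}\in H$ for $y\in S$. So $H$ has index at most $2$ in $L=\langle H,d\rangle$. Each defining relation of $G$ is an equality inside $K$ or inside $L$. Therefore the natural map $K*_HL\to G$ is an isomorphism. If $H=K$, then $G=L$ is virtually abelian. If $H$ is cyclic, apply (R4) and Lemma~\ref{LemmaAmalgam}.
\end{proof}

\section{Universal groups of five-point configurations}\label{SectionFive}

In this section we prove Theorem~\ref{TheoremRF}. Throughout, $(G,X)$ is a universal configuration with $|X|=5$. We usually express all points as words in two generators and substitute these words into~\eqref{EqRelation}, which gives a two-generator presentation of $G$. If some of the relations already force $G$ to be virtually polycyclic or metabelian, then $G$ is residually finite by (R2), whatever the other relations are. In all other cases we account for every relation.

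\subsection{Configurations with a progression}

\begin{lemma}\label{LemmaDegenerate}
The group $G$ is residually finite in each of the following cases:
\begin{enumerate}
\item two progressions have exactly two common points;
\item there are a progression $T$ and a parallelogram such that $X\setminus T$ is not a pair of its opposite vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{1,a,a^2\}$ be the progression in question (one of the two in case (1)), and let $X=T\cup\{b,c\}$.

Suppose first that $T\cup\{b\}$ has a relation that involves $b$ and is not a link. Up to interchanging $b$ and $c$, this covers (1), and it covers (2) when the parallelogram omits $b$ or $c$. By Remark~\ref{RemarkProgression}, either $K=\langle a,b\rangle$ is cyclic or $a^2=b^2$. If $K=\langle g\rangle$, then $G$ is presented by the generators $g,c$ and relators of the forms $g^i$, $cg^i$, $cg^icg^j$, so Lemma~\ref{LemmaQuadratic} applies. If $a^2=b^2$, then $K$ is virtually abelian. We may assume that $c$ is pendant, since otherwise $G=K$, and that $|S(c)|\geqslant3$, by Lemma~\ref{LemmaPendant}(1). If $S(c)$ is $\{1,a,a^2\}$ or $\{1,b,b^2\}$, then $\langle S(c)S(c)^{-1}\rangle$ is cyclic. Otherwise $S(c)$ contains $a$, $b$, and one of $1,a^2$, so this subgroup equals $K$. Thus Lemma~\ref{LemmaPendant}(2) applies.

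It remains to consider a parallelogram in which $b$ and $c$ are adjacent. Then $cb^{-1}$ or $c^{-1}b$ equals $a^k$ with $1\leqslant|k|\leqslant2$. Replacing $X$ with $X^{-1}$ if necessary, we may assume that $c=a^kb$. Substitute this into a relator $xy^{-1}zw^{-1}$. If at most one entry belongs to $\{b,c\}$, or if $\{b,c\}$ equals $\{x,y\}$ or $\{z,w\}$, we get a relator $a^i$ or $ba^i$. Otherwise exactly one of $x,y$ and exactly one of $z,w$ belong to $\{b,c\}$. If these two entries are in opposite positions, we get $ba^iba^j$. If they are adjacent, we get $ba^ib^{-1}a^{\pm k}$ with $|i|\leqslant2$. Hence Lemma~\ref{LemmaQuadratic} applies.
\end{proof}

\begin{lemma}\label{LemmaTwoProgressions}
If $X$ contains two different progressions, then $G$ is residually finite.
\end{lemma}

\begin{proof}
We may assume that neither case of Lemma~\ref{LemmaDegenerate} occurs. Then the two progressions have exactly one common point. There is no third progression, since it would share two points with one of them. Move the common point to $1$ and write the progressions as $\{1,a,a^p\}$ and $\{1,b,b^q\}$ with $p,q\in\{-1,2\}$. We take $p=-1$ if $a^3=1$, and $q=-1$ if $b^3=1$. Put $u=ab^{-1}$.

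Suppose there is a parallelogram. Its pairs of opposite vertices must be $\{a,a^p\}$ and $\{b,b^q\}$, so $ab^{-k}a^pb^{-\ell}=1$ where $\{k,\ell\}=\{1,q\}$. If $p=-1$, then $G$ is metabelian by Lemma~\ref{LemmaTwoGen}(2), and the case $q=-1$ is symmetric. If $p=q=2$, then substituting $a=ub$ gives $u^2bub^{-1}=1$ or $ub^{-1}ubu=1$, so $G$ is metabelian again.

Suppose now that there are no parallelograms. Then
$$G=\bigl\langle a,b\bigm| a^m,\ b^{m'},\ (a^ib^{-j})^2\text{ for }(i,j)\in E\bigr\rangle$$
where $m,m'\in\{0,3,4\}$ and $E\subseteq\{1,p\}\times\{1,q\}$. If $E=\varnothing$, then $G$ is a free product of cyclic groups, so let $E\ne\varnothing$. If $q=2$, then $b$ is pendant, and $S(b)$ consists of $1$, $b^2$, and the points linked to $b$. The same holds for $a$ if $p=2$. By Lemma~\ref{LemmaPendant}(1) we may therefore assume that
\begin{equation}\label{EqE}
\begin{split}
&\text{if $q=2$, then $(i,1)\in E$ for some $i$;}\\
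&\text{if $p=2$, then $(1,j)\in E$ for some $j$.}
\end{split}
\end{equation}
Up to interchanging $a$ and $b$, there are three cases.

\textit{Case 1: $p=-1$.} The relator corresponding to $(i,j)\in E$ is $(ab^r)^2$ with $r=-ij\in\{\pm1,\pm2\}$. By~\eqref{EqE} and $E\neq\varnothing$, some value $r_0=\pm1$ occurs. If $m=0$, apply Lemma~\ref{LemmaQuadratic} with $a$ and $b$ interchanged. Let $m\in\{3,4\}$. If $m'=0$ and $r_0$ is the only value of $r$, then $G\cong\mathbb Z_m*\mathbb Z_2$. Otherwise $\langle b^k\rangle$ is normal for some $1\leqslant k\leqslant4$: take $k=m'$ or, by Lemma~\ref{LemmaTwoGen}(1), $k=|r-r_0|$. The group $G/\langle b^k\rangle$ is a quotient of $\Delta(2,m,k)$, so $G$ is virtually polycyclic.

\textit{Case 2: $p=q=2$ and $(1,1)\in E$.} Here $m,m'\in\{0,4\}$ and $u^2=1$. If $(2,1)\in E$ or $(1,2)\in E$, then $au$ or $ub^{-1}$ is an involution, and $G$ is generated by two involutions. If $E=\{(1,1)\}$, then $G\cong\Delta(2,m,m')$, which is virtually free or virtually abelian. Let $E=\{(1,1),(2,2)\}$. Modulo $u^2$ we have $a^2b^{-2}=[u,a]^{-1}=[u,b]$. If $m=m'=0$, then $G=\langle a,u\mid u^2,[u,a]^2\rangle$, and Lemma~\ref{LemmaTwoGen}(6) applies. Otherwise Lemma~\ref{LemmaTwoGen}(5) applies to the generators $a,u$ or $b,u$.

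\textit{Case 3: $p=q=2$ and $(1,1)\notin E$.} By~\eqref{EqE}, both $(2,1)$ and $(1,2)$ belong to $E$. The corresponding relators are the squares of $s=ab^{-1}a$ and $s'=b^{-1}ab^{-1}$. Since $ss'=u^3$, conjugation by $s$ inverts $u^3$. The elements $u$ and $s=ua$ form a basis of the free group on $a,b$. Hence $\langle u^3\rangle$ is normal in $G$, and $G/\langle u^3\rangle$ is obtained from $\langle s,u\mid s^2,u^3\rangle$ by adding some of the relators $a^4$, $b^4$, $(a^2b^{-2})^2$. In $\langle s,u\mid s^2,u^3\rangle$ we have
$$a^{-1}=su,\qquad b=us,\qquad a^2b^{-2}=u^{-1}(su)^2u,$$
so each of these relators is equivalent to $(su)^4$. Thus $G/\langle u^3\rangle$ is $\mathbb Z_2*\mathbb Z_3$ or $\Delta(2,3,4)$, and (R5) applies.
\end{proof}

\begin{lemma}\label{LemmaOneProgression}
If $X$ contains exactly one progression, then $G$ is residually finite.
\end{lemma}

\begin{proof}
Let $T=\{1,a,a^2\}$ be the progression, let $a^m$ be the relator from Remark~\ref{RemarkProgression}, and let $X=T\cup\{b,c\}$.

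Suppose there are no parallelograms. Then $b$ and $c$ are pendant. By Lemma~\ref{LemmaPendant}(1), we may assume that each of them is linked to at least three points, hence to at least two points of $T$. By Lemma~\ref{LemmaTwoGen}(4), the groups $\langle a,b\rangle$ and $\langle a,c\rangle$ are virtually abelian. If $c$ is linked to $a$, or if $a^3=1$, then $\langle S(c)S(c)^{-1}\rangle$ contains $a$. It is then $\langle a\rangle$ or $\langle a,b\rangle$, and Lemma~\ref{LemmaPendant}(2) applies. The same argument works if $b$ is linked to $a$. In the remaining case $a$ is pendant and $S(a)=\{1,a^2\}$, so Lemma~\ref{LemmaPendant}(1) applies.

Now suppose there is a parallelogram. By Lemma~\ref{LemmaDegenerate}(2), we may assume that $b$ and $c$ are opposite in every parallelogram. Fix one of them. Its other two vertices are either an end and the midpoint of $T$ or the two ends. If $a^3=1$, we choose the midpoint so that the former holds. Moving an end that is a vertex to $1$, calling the midpoint $a$, and interchanging $b,c$ if necessary, we obtain
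$$bc=a^j,\qquad\text{where either $j=1$, or $j=2$ and $a^3\ne1$.}$$
Eliminate $c=b^{-1}a^j$. Any other parallelogram $(b,a^k,c,a^\ell)$ gives the relator
\begin{equation}\label{EqOther}
ba^{-k}b^{-1}a^{j-\ell},\qquad k,\ell\in\{0,1,2\},\quad (k,\ell)\ne(0,j).
\end{equation}
A link between $\{b,c\}$ and $T$ gives a relator $(ba^r)^2$. So if $b$ and $c$ are not linked, Lemma~\ref{LemmaQuadratic} applies. Assume from now on that $(bc^{-1})^2=1$.

Both exponents of $a$ in~\eqref{EqOther} are nonzero, since $a^2\ne1$. If one of them is $\pm1$, then $G$ is metabelian. Hence we may assume that~\eqref{EqOther} can occur only with $j=k=2$ and $\ell=0$, when it says that $b$ commutes with $a^2$.

\textit{Case 1: $j=2$.} The point $a$ is pendant, so by Lemma~\ref{LemmaPendant}(1) we may assume that it is linked to $b$ or $c$. Put $u=ba^{-1}$. Since $ca^{-1}=a^{-1}u^{-1}a$, both links give the relator $u^2$. Since $bc^{-1}=ua^{-1}ua$, the link between $b$ and $c$ then gives $[u,a]^2$. A link between $\{b,c\}$ and $\{1,a^2\}$ says that $b=ua$ or $ba^{-2}=ua^{-1}$ is an involution, and then $G$ is generated by two involutions. If $a^4=1$ or $b$ commutes with $a^2$, then Lemma~\ref{LemmaTwoGen}(5) applies. If none of these relations holds, then $G=\langle a,u\mid u^2,[u,a]^2\rangle$, and Lemma~\ref{LemmaTwoGen}(6) applies.

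\textit{Case 2: $j=1$.} We use the generators $b,c$, so that $a=bc$, and put $w=bc^{-1}$. The links of $b$ with $1,a,a^2$ give, respectively, the squares of $b$, $c$, $bc^2$. The links of $c$ give the squares of $c$, $b$, $cb^2$. If $b^2=1$ or $c^2=1$, then $G$ is generated by two involutions. Otherwise $G$ is defined by the relators $w^2$, $(bc)^m$, and a subset of $\{(bc^2)^2,(cb^2)^2\}$. By Lemma~\ref{LemmaTwoGen}(1), the relator $(bc^2)^2$ makes $\langle c^3\rangle$ normal, and $(cb^2)^2$ makes $\langle b^3\rangle$ normal.

If both are present, then $G/\langle b^3\rangle\langle c^3\rangle$ is a quotient of $\Delta(2,3,3)$, so $G$ is virtually polycyclic. If exactly one is present, say $(bc^2)^2=(wc^3)^2$, then
$$G/\langle c^3\rangle=\langle w,c\mid w^2,c^3,(wc^{-1})^m\rangle\cong\Delta(2,3,m),$$
and (R5) applies. If neither is present, then
$$G=\langle w,c\mid w^2,(wc^2)^m\rangle\cong\langle w,a\mid w^2,a^m\rangle*_{wa=c^2}\langle c\rangle,$$
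where $wa$ has infinite order in the first factor. Here (R4) and Lemma~\ref{LemmaAmalgam} apply.
\end{proof}

\subsection{Configurations without progressions}

Denote by $\nu$ the number of four-element subsets of $X$ that are vertex sets of parallelograms.

\begin{lemma}\label{LemmaFewParallelograms}
If $X$ contains no progression and $\nu\leqslant2$, then $G$ is residually finite.
\end{lemma}

\begin{proof}
For $\nu=0$ this is Lemma~\ref{LemmaFour}.

Let $\nu=1$. The point $d$ outside the vertex set is pendant, and we may assume that it is linked to at least three points. Write the vertex set as $\{1,a,b,ab\}$ with $d$ linked to $1,a,b$. These links mean that
$$d^2=1,\qquad dad=a^{-1},\qquad dbd=b^{-1}.$$
By Lemma~\ref{LemmaPendant}(2), we may assume that $\langle a,b\rangle$ is not virtually abelian. Then $d$ is not linked to $ab$, since this would give $(ab)^{-1}=dabd=a^{-1}b^{-1}$. By Lemma~\ref{LemmaParallelogram}, there is at most one more relator $v^2$, $v\in\{a,b,ab,ab^{-1}\}$. Inverting $a$ and $b$ takes $v$ to a conjugate of $v^{-1}$. Hence $G$ is $(\mathbb Z*\mathbb Z)\rtimes\mathbb Z_2$ or $(\mathbb Z_2*\mathbb Z)\rtimes\mathbb Z_2$, and it is virtually free.

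Let $\nu=2$. We may assume that $G$ is not virtually abelian. The two vertex sets have three common points, so we can write them as $\{1,a,b,c\}$ and $\{1,a,b,d\}$, where $c=ab$ and $d$ is one of the elements~\eqref{EqFive}. If $d=ab^{-1}$ or $d=a^{-1}b$, then $\{c,a,d\}$ or $\{c,b,d\}$ is a progression, which is excluded. The case $d=ba^{-1}$ turns into $d=b^{-1}a$ when we replace $X$ with $X^{-1}$ and $(a,b)$ with $(b^{-1},a^{-1})$. Two cases remain. In both, every relation other than a link between $c$ and $d$ is a relation of one of the two vertex sets, and is therefore described by Lemma~\ref{LemmaParallelogram}.

\textit{Case 1: $d=ba$.} By Lemmas~\ref{LemmaParallelogram} and~\ref{LemmaTwoGen}(4), the two vertex sets together give at most one relator $v^2$, $v\in\{a,b,ab,ab^{-1}\}$. A link between $c$ and $d$ gives $[a,b]^2$. Put $t=a$ if $v=b$, and $t=b$ otherwise. Then $t,v$ is a basis of the free group on $a,b$, and $[v,t]=[a,b]^{\pm1}$. So $G$ is one of
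$$\mathbb Z*\mathbb Z,\qquad\mathbb Z_2*\mathbb Z,\qquad\langle a,b\mid[a,b]^2\rangle,\qquad\langle t,v\mid v^2,[v,t]^2\rangle.$$
These groups are residually finite by (R1), (R3), and Lemma~\ref{LemmaTwoGen}(6).

\textit{Case 2: $d=b^{-1}a\ne ba$.} Here $b^2\ne1$. Apply Lemma~\ref{LemmaParallelogram} to $\{1,a,b,ab\}$ and to $\{1,b,d,bd\}$, where $bd=a$ and $bd^{-1}=ba^{-1}b$. We get the relators $(ab^r)^2$ with $r$ running over a subset $E\subseteq\{-2,-1,0,1\}$. If $c$ and $d$ are not linked, apply Lemma~\ref{LemmaQuadratic} with $a$ and $b$ interchanged. Otherwise there is one more relator $(aba^{-1}b)^2$. If $E=\varnothing$, use (R3). If $r\in E$, put $u=ab^r$. Modulo $u^2$ the extra relator equals $(ub)^4$. So if $E=\{r\}$, then $G\cong\mathbb Z_2*\mathbb Z_4$. If $|E|\geqslant2$, then by Lemma~\ref{LemmaTwoGen}(1) the subgroup $\langle b^k\rangle$ is normal for some $1\leqslant k\leqslant3$. In this case $G/\langle b^k\rangle$ is a quotient of $\Delta(2,4,k)$, and $G$ is virtually cyclic.
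\end{proof}

\begin{lemma}\label{LemmaManyParallelograms}
If $X$ contains no progression and $\nu\geqslant3$, then $G$ is residually finite.
\end{lemma}

\begin{proof}
Choose three vertex sets. They have exactly two common points, which we translate to $1$ and $a$. Let $P=X\setminus\{1,a\}$. For each of the three pairs $\{p,q\}\subset P$ there is a parallelogram with the vertices $1,a,p,q$. According to the positions of $p$ and $q$ in it, we assign to the pair one of the following types (choosing one if several are possible):
$$\text{(L)}\ \ q=a^{\pm1}p;\qquad\text{(R)}\ \ q=pa^{\pm1};\qquad\text{(O)}\ \ pq=a\text{ or }qp=a.$$
Two pairs of type (L) would give $P=\{a^{-1}p,p,ap\}$, and two pairs of type (R) would give $P=\{pa^{-1},p,pa\}$. These sets are progressions. So only two cases are possible.

\textit{Case 1: at least two pairs have type} (O). Then $P=\{p,q,r\}$ with $q=ap^{-1}$ and $r=p^{-1}a$, and $G=\langle a,p\rangle$. Consider the pair $\{q,r\}$. The equalities $q=ar$ and $r=qa$ would imply $a=1$. The equalities $q=a^{-1}r$ and $r=qa^{-1}$ imply $p^{-1}ap=a^2$ and $pap^{-1}=a^2$, respectively, and then $G$ is metabelian. If $qr=a$, then $a=p^2$ and $G$ is cyclic. Finally, if $rq=a$, then $s=p^{-1}a^2$ satisfies $s^2=a^3$.

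\textit{Case 2: all three types occur.} Then $P=\{p,q,r\}$ with $q=a^\varepsilon p$ and $r=pa^\delta$, where $\varepsilon,\delta\in\{\pm1\}$, and $\{q,r\}$ has type (O). If $qr=a$, put $s=p$, so that $s^2=a^{1-\varepsilon-\delta}$. If $rq=a$, put $s=pa^{\varepsilon+\delta}$, so that $s^2=a^{1+\varepsilon+\delta}$. Hence either $s^2=a^{\pm1}$ and $G$ is cyclic, or $s^2=a^3$.

In both cases we are left with the following situation: $s^2=a^3$, and each point of $P$ has the form $a^ks^{\pm1}a^\ell$. Present $G$ by the generators $s,a$. A parallelogram has at most three vertices in $P$, so its relator has at most three letters $s^{\pm1}$. The relator of a link is the square of a word with at most two letters $s^{\pm1}$. The subgroup $\langle a^3\rangle$ is central, and by Lemma~\ref{LemmaModular} the group $G/\langle a^3\rangle$ is either $\mathbb Z_2*\mathbb Z_3$ or finite. Now apply (R5).
\end{proof}

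\begin{proof}[Proof of Theorem~\ref{TheoremRF}]
By Lemma~\ref{LemmaUniversal}, the universal group is the group of a universal configuration with at most five points. For at most four points use Lemma~\ref{LemmaFour}. For five points, Lemmas~\ref{LemmaTwoProgressions}--\ref{LemmaManyParallelograms} exhaust all possibilities.
\end{proof}

\section{Regrading full matrix algebras}\label{SectionRegrading}

We first show that five cannot be replaced with six.

\begin{theorem}\label{TheoremSix}
Let $F$ be a field, let $n\geqslant6$, and let
$$G=\langle a,b,t\mid a^2=b^2,\ tbt^{-1}=b^2\rangle\cong BS(2,4).$$
Then an elementary $G$-grading on $M_n(F)$ defined by any $n$-tuple that begins with
$$(1,\ a,\ b,\ b^2,\ t,\ tb)$$
cannot be regraded by a finite (semi)group.
\end{theorem}

\begin{proof}
The isomorphism with $BS(2,4)$ is obtained by eliminating $b=t^{-1}a^2t$. Let $K=\langle a,b\mid a^2=b^2\rangle$. The homomorphism $K\to\mathbb Z$, $a,b\mapsto1$, shows that $b$ has infinite order. So $G$ is an HNN extension of $K$, and $K$ embeds in $G$. The image of $ab^{-1}$ in $K/\langle a^2\rangle\cong\mathbb Z_2*\mathbb Z_2$ has infinite order. Hence $ab^{-1}\ne ba^{-1}$ in $G$, that is, $e_{23}$ and $e_{32}$ lie in different components. On the other hand,
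\begin{equation}\label{EqSix}
\begin{aligned}
\deg e_{21}&=\deg e_{42}=a,&\qquad\deg e_{31}&=\deg e_{43}=b,\\
\deg e_{51}&=\deg e_{63}=t,&\qquad\deg e_{41}&=\deg e_{65}=b^2.
\end{aligned}
\end{equation}

Suppose the grading is realized by a finite semigroup $Q$, and let $d_{ij}\in Q$ be the new degree of $e_{ij}$. We pass to a group as in \cite[Section~5]{GS}. All $d_{ii}$ are equal to one element $e$, and $d_{ij}d_{jk}=d_{ik}$. Hence $e^2=e$, and all $d_{ij}$ belong to the finite group of units of the monoid $eQe$. In this group $d_{ij}=h_ih_j^{-1}$, where $h_i=d_{i1}$. The coincidences~\eqref{EqSix} give
$$h_4=h_2^2=h_3^2,\qquad h_6=h_5h_3,\qquad h_6h_5^{-1}=h_4.$$
Thus $h_5h_3h_5^{-1}=h_3^2$. So $h_3$ and $h_3^2$ have the same finite order, which must be odd. It follows that $h_3\in\langle h_3^2\rangle=\langle h_2^2\rangle$, so $h_3$ commutes with $h_2$. Therefore $(h_2h_3^{-1})^2=h_2^2h_3^{-2}=e$, i.e. $d_{23}=d_{32}$. This is a contradiction.
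\end{proof}

Now we turn to arbitrary group gradings on small matrix algebras. Recall that a \textit{graded division algebra} is a unital graded algebra whose nonzero homogeneous elements are invertible. If it is finite dimensional, its support is a finite subgroup of the grading group. By the graded Wedderburn theorem \cite[Theorem~2.6]{EK}, over any field $F$ the algebra $M_n(F)$ with a grading by a group $G$ is isomorphic, as a graded algebra, to $M_k(F)\otimes D$. Here $D$ is a $G$-graded division algebra and
\begin{equation}\label{EqWedderburn}
\deg(e_{ij}\otimes d)=g_i(\deg d)g_j^{-1}
\end{equation}
for some $g_1,\dots,g_k\in G$ and all nonzero homogeneous $d\in D$.

\begin{theorem}\label{TheoremAll}
Let $F$ be a field and let $n\leqslant5$. Then every grading $\Gamma$ on $M_n(F)$ by a group $G$ can be regraded by a finite group.
\end{theorem}

\begin{proof}
Since the support is finite, it suffices to realize $\Gamma$ by a residually finite group. Write $\Gamma$ in the form~\eqref{EqWedderburn}. Since $n^2=k^2\dim D$, the number $k$ divides $n$. If $k=n$, then $\Gamma$ is elementary, and Theorem~\ref{TheoremRF} applies. Otherwise $k\leqslant2$. Replacing $g_i$ with $g_ig_1^{-1}$ and $\deg d$ with $g_1(\deg d)g_1^{-1}$, we may assume that $g_1=1$. Let $C$ be the support of $D$. If $k=1$ or $g_2\in C$, then the support of $\Gamma$ is the finite group $C$.

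Let $k=2$ and $b=g_2\notin C$. The group $\tilde G$ of Lemma~\ref{LemmaSplit} contains $C$ and is virtually free by (R4). Formula~\eqref{EqWedderburn} with the pair $(1,\beta)$ defines a $\tilde G$-grading on $M_2(F)\otimes D$. It induces $\Gamma$ via the homomorphism $\tilde G\to G$ that is the identity on $C$ and maps $\beta$ to $b$. Its support consists of the elements $x$, $\beta x$, $x\beta^{-1}$, $\beta x\beta^{-1}$, $x\in C$. Since $b\notin C$, two different expressions from this list can have the same image in $G$ only through an equality $bxb^{-1}=y$ or $bx=yb^{-1}$ with $x,y\in C$. All such equalities hold for $\beta$ in $\tilde G$ by construction. Hence the homomorphism is injective on the support, and $\tilde G$ realizes $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
Part (1) is Theorem~\ref{TheoremAll} and part (2) is Theorem~\ref{TheoremSix}. Together they give $\Omega=\{1,2,3,4,5\}$, which solves Problem~\ref{ProblemOmega}.
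\end{proof}

\end{document}
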